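# K-theoretic Poitou–Tate duality without properness or smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunling proved a $K(1)$-local Poitou–Tate duality for schemes that are smooth and proper over a ring of $S$-integers, with $S$ finite and $p$ odd. We prove the duality at every prime $p$, for every regular scheme of finite type and every proper scheme over such a ring. We also prove a $G$-theory version for all separated schemes of finite type. For regular schemes we show that the duality holds in high degrees before $K(1)$-localization, and we deduce it for infinite $S$.

## 1. Introduction

### Notation

Fix a prime $p$, possibly $2$. Let $F$ be a number field, $S$ a finite set of finite places containing those above $p$, and $R=\mathcal O_S$. Schemes of finite type are assumed separated. They need not be flat over $R$, so varieties over finite fields of characteristic $\ne p$ are included. Put $Z_v=Z\otimes_RF_v$ for an $R$-scheme $Z$.

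Write $K$ for nonconnective $K$-theory, $G$ for the $K$-theory of coherent sheaves, and $L=L_{K(1)}$. Let $\mathbb I$ be the $K(1)$-local spectrum with
$$[M,\mathbb I]=\operatorname{Hom}\big(\pi_0(LM;\mathbb Q_p/\mathbb Z_p),\mathbb Q_p/\mathbb Z_p\big).$$
Then $IM=\operatorname{map}(M,\mathbb I)$ is the $\mathbb Z_p$-Anderson dual of $LM$, and $\pi_n(IM/p)$ is the Pontryagin dual of $\pi_{-n}(LM/p)$. A pairing $M\otimes N\to\mathbb I$ is *perfect* if it induces equivalences $LM\simeq IN$ and $LN\simeq IM$.

For a quasi-compact quasi-separated scheme $Y$, let $\mathrm{Mot}(Y)$ be the category of localizing motives of $\mathrm{Perf}(Y)$-linear categories. Write $U$ for the universal invariant and $KK_Y$ for mapping spectra, so that $K(M)=KK_Y(\mathbf 1,M)$. Base change of motives is left adjoint to restriction of scalars. Abbreviate $U(\mathrm{Perf}\,X)$ to $U(X)$, and set
$$\omega=\omega_R=\operatorname{cofib}\Big(U(R)\to\bigoplus_{v\in S}U(F_v)\Big)\in\mathrm{Mot}(R).$$
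By [Br2, Lemma 2.6] (where $p$ is odd), $\omega$ is the motive of the category $\mathsf{LC}_R$ of locally compact $R$-modules modulo real vector spaces. So
$$K(Z\otimes\omega):=K(U(Z)\otimes\omega)=\operatorname{cofib}\Big(K(Z)\to\bigoplus_{v\in S}K(Z_v)\Big)$$
is the $K$-theory of Braunling's category $\mathrm{Perf}(Z)\otimes_R\mathsf{LC}_R$. There is a trace $\operatorname{tr}\colon K(\omega)\to\mathbb I$, defined in §3.

### Previous results

The pairing $K(R)\otimes K(\omega)\to\mathbb I$ is perfect for $R=\mathcal O_F[1/p]$. This is due to Blumberg–Mandell [BM] for odd $p$ and to Cho [Cho] for $p=2$. For odd $p$, Braunling [Br1] treated general rings of $S$-integers, finite fields and $p$-adic fields.

In higher dimensions, the best result I know is [Br2, Theorem 1]: the pairing $K(X)\otimes K(X\otimes\omega)\to\mathbb I$ is perfect when $p$ is odd and $X$ is smooth and proper over $R$. That paper leaves open the cases of non-proper schemes, regular non-smooth schemes, infinite $S$, $p=2$, function fields and Azumaya algebras. It notes that the non-proper case needs a new definition of the locally compact side.

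### New results

We use the definition
$$K^{\rm lc}(M)=KK_R(M,\omega),\qquad K^{\rm lc}(X)=K^{\rm lc}(U(X)).$$
This is a motivic version of Clausen's $K$-theory of functors from $\mathrm{Perf}(X)$ to complexes of locally compact groups, which he compares to $K$-homology [Cl]. Composition gives a pairing
$$K(M)\otimes K^{\rm lc}(M)\to K(\omega)\xrightarrow{\operatorname{tr}}\mathbb I,\tag{1}$$
with adjoint $\delta_M\colon K^{\rm lc}(M)\to IK(M)$.

The spectrum $K^{\rm lc}(X)$ is a $K(X)$-module and is covariant for all morphisms of schemes. As in [Br2], the pairing (1) is the module action, followed by pushforward to $\operatorname{Spec}R$ and the trace. For $X$ regular and proper, $K^{\rm lc}(X)\simeq K(X\otimes\omega)$ by Proposition 4.4.

**Theorem A.** *Let $X$ be of finite type over $R$, and either regular or proper over $R$. Then*
$$K(X)\otimes K^{\rm lc}(X)\to\mathbb I$$
*is perfect. For regular $X$, the pairing (1) is also perfect for $\mathrm{Perf}_Z(X)$ with $Z\subset X$ closed, for $\mathrm{Perf}(X,\mathcal A)$ with $\mathcal A$ an Azumaya algebra, and for all semiorthogonal components of these categories.*

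**Theorem B.** *For every proper $R$-scheme $Z$, tensor product, pushforward and trace give a perfect pairing*
$$G(Z)\otimes K(Z\otimes\omega)\to\mathbb I .$$
*More generally, let $X$ be any $R$-scheme of finite type, with a compactification $\bar X$ over $R$ and boundary $\partial$. Put*
$$K_c(X)=\operatorname{fib}\big(K(\bar X\otimes\omega)\to K(\partial\otimes\omega)\big).$$
*Then the induced pairing $G(X)\otimes K_c(X)\to\mathbb I$ is perfect.*

**Theorem C.** *Let $X$ be a cofiltered limit, with affine transition maps, of regular $R$-schemes of finite type and Krull dimension $\le d$. Then*
$$\pi_nK^{\rm lc}(X)^\wedge_p\to\pi_nIK(X)$$
*is bijective for $n\ge d+3$, and $LK^{\rm lc}(X)\simeq IK(X)$.*

Theorem C applies to every regular scheme of finite type over a localization of a finitely generated $R$-algebra: spread it out and pass to the regular locus. This covers rings of $S'$-integers with $S'$ infinite, in number fields and in function fields. It also applies to all fields of characteristic $\neq p$ that have finite transcendence degree over the prime field.

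So the duality holds in all six cases left open in [Br2]. Two things are not claimed. For schemes that are both singular and non-proper we prove only the $G$-theory statement. Also, [Br2] identifies its pairing on the $E_2$-pages of descent spectral sequences, and we neither use nor generalize that identification.

The proof uses arithmetic duality only in dimension $\le1$. Étale rigidity carries it to all smooth $R$-schemes, proper or not. We show that for $Z$ closed in a regular proper scheme $Y$, duality for $\mathrm{Perf}_Z(Y)$ depends only on $Z$. Taking $Y=\mathbb P^n_R$ then gives duality for singular $Z$, and alterations give the rest.

## 2. Quoted results

Write $D(Y)$ for the derived category of quasi-coherent sheaves and $D_Z(Y)$ for the objects supported on $Z$. A colimit-preserving functor is *strongly continuous* if its right adjoint preserves colimits. Let $\mathrm{Hom}_Y^{\rm dual}$ denote the internal Hom in the category of dualizable $D(Y)$-modules and strongly continuous functors.

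The first four results are due to Efimov.

**(E1)** [Ef3, §4] If $\mathcal C$ is a proper, $\omega_1$-compact, dualizable $D(Y)$-module, evaluation induces
$$K^{\rm cont}\big(\mathrm{Hom}^{\rm dual}_Y(\mathcal C,D(Y))\big)\simeq KK_Y(U(\mathcal C),\mathbf 1).$$
The hypotheses hold for the category of modules over an algebra in $D(Y)$ whose underlying complex is perfect.

**(E2)** [Ef2, Introduction] For an ideal $J$ in a noetherian ring $A$, base change induces
$$K^{\rm cont}\big(\mathrm{Hom}_A^{\rm dual}(D_{V(J)}(A),D(A))\big)\simeq\lim_nK(A/J^n).$$

**(E3)** [Ef3, Theorem 10.9] For $Z$ proper over a regular noetherian ring $A$, the assignment $E\mapsto R\Gamma(E\otimes-)$ induces $G(Z)\simeq KK_A(U(Z),\mathbf 1)$.

**(E4)** [Ef3, Introduction and §9] Write $U(\mathbb A^1_R)=\mathbf 1\oplus N$. Multiplication on $\mathbb A^1$ makes $N$ a counital coalgebra, and $\pi_0KK_R(N,\mathbf 1)$ is the group $1+tR[[t]]$ of big Witt vectors.

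The next three concern noetherian $\mathbb Z[1/p]$-schemes $W$ of finite Krull dimension.

**(K1)** [We, Ci] The functor $K/p$ is invariant under nilpotent thickenings and takes abstract blow-up squares to pullbacks.

**(K2)** [CM, Theorem 1.3; CMNN, Appendix A] Suppose the residue fields of $W$ have bounded virtual $p$-cohomological dimension. Then every localizing invariant of $\mathrm{Perf}(W)$-linear categories with $K(1)$-local values is a hypersheaf on $W_{\text{ét}}$. It need not commute with filtered colimits: it is an étale sheaf by [CMNN] and a module over $K$, so [CM] applies. For $LK$ this yields Thomason's multiplicative descent spectral sequence [Th].

**(K3)** [CM, Theorems 1.1 and 1.2] If these virtual cohomological dimensions are $\le d+1$, with $d\ge0$, then the fibre of $K(W)/p\to LK(W)/p$ has homotopy only in degrees $\le d$.

We need four further results.

**(Rig)** [Ba; BH, Theorem 3.1] The canonical functor from $p$-complete hypersheaves of spectra on $(\operatorname{Spec}R)_{\text{ét}}$ to $p$-complete objects of the hypercomplete étale motivic category $SH_{\text{ét}}(R)$ is an equivalence.

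**(Gen)** [Ne, Theorem 2.1] Let $Y$ be regular, noetherian, separated and of finite dimension. There are a perfect complex $C$ and an integer $n$ such that every object of $D(Y)$ is built from sums of shifts of $C$ using retracts and at most $n-1$ extensions. By the ghost lemma, any composite of $n$ maps that each vanish on $\operatorname{Hom}^*(C,-)$ is then zero.

**(Alt)** (de Jong, Gabber; see [Te].) Every integral proper $R$-scheme has an alteration of degree prime to $p$ whose source is regular and integral.

**(PT)** [BM, Cho] Put $k=\mathbb Z[1/p]$. There is a map $\operatorname{tr}_k\colon K(\omega_k)\to\mathbb I$ with the following properties. For any number field $F$ and $B=\mathcal O_F[1/p]$, let $\operatorname{tr}_B$ be its composite with the transfer $K(\omega_B)=K(B\otimes\omega_k)\to K(\omega_k)$. Then $\operatorname{tr}_B$ induces $LK(\omega_B)\simeq IK(B)$. For $v\mid p$, it restricts to the Hasse invariant on
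$$H^2(F_v,\mathbb Q_p/\mathbb Z_p(1))\subset\pi_0(LK(F_v);\mathbb Q_p/\mathbb Z_p).$$

## 3. The trace and the duality maps

Let $B=\mathcal O_F[1/p]$ and $T=\{v\in S:v\nmid p\}$. The square
$$\begin{array}{ccc}
U(B)&\to&\bigoplus_{v\mid p}U(F_v)\oplus\bigoplus_{v\in T}U(\mathcal O_v)\\
\downarrow&&\downarrow\\
U(R)&\to&\bigoplus_{v\in S}U(F_v)
\end{array}$$
in $\mathrm{Mot}(B)$ is cartesian, because both vertical fibres are $U(\mathrm{Perf}_T B)$. So $\omega_R$ is also the cofibre of the top row. Projecting away the summands $U(\mathcal O_v)$ gives a fibre sequence
$$\bigoplus_{v\in T}U(\mathcal O_v)\to\omega_R\xrightarrow{c}\omega_B.\tag{2}$$
Define $\operatorname{tr}=\operatorname{tr}_R=\operatorname{tr}_B\circ K(c)$.

Let $R'$ and $B'$ be the integral closures of $R$ and $B$ in a finite extension of $F$. The square for $R'$ is obtained from the one for $R$ by tensoring with $U(B')$. Hence
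$$K(\omega_{R'})=K(R'\otimes\omega_R),\qquad\operatorname{tr}_{R'}=\operatorname{tr}_R\circ\,\text{transfer}.\tag{3}$$

Call $M\in\mathrm{Mot}(R)$ **good** if $L\delta_M$ is an equivalence. Equivalently, $M$ is killed by the exact covariant functor
$$\mathcal G(M)=I\big(\operatorname{fib}(\delta_M)/p\big).$$
Good motives form a thick subcategory, and $M$ is good if and only if $M/p$ is.

For $Z$ proper over $R$, the map $G(Z)\to KK_R(U(Z),\mathbf 1)$ and the trace define the pairing of Theorem B. Write its adjoint as
$$\theta_Z\colon K(Z\otimes\omega)\to IG(Z),\qquad\text{and put}\quad\Theta(Z)=L\operatorname{fib}(\theta_Z)/p.$$
By the projection formula, $\Theta$ is a contravariant functor of $Z$. It is invariant under nilpotent thickenings and takes abstract blow-up squares to pullbacks. This follows from (K1) for the source of $\theta$, and from localization and dévissage for the target.

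## 4. K-homology with supports

Efimov [Ef3, §10] identifies the $K$-homology of a smooth scheme having a smooth compactification with $K$-theory with proper supports. We need a version for regular compactifications, which may have bad reduction.

In Lemmas 4.1 and 4.2, $A$ is a regular noetherian ring of finite dimension, and $f\colon Y\to\operatorname{Spec}A$ is proper with $Y$ regular.

**Lemma 4.1.** *Let $\mathcal T$ be a dualizable $D(Y)$-module and $\Phi\colon\mathcal T\to D(Y)$ a colimit-preserving $D(Y)$-linear functor. Then $\Phi$ is strongly continuous if and only if $f_*\Phi$ is.*

*Proof.* The functor $f_*$ preserves compact objects, which gives one direction. For the other we use three standard facts about dualizable categories [Ef1, §1]:

- a colimit-preserving functor is strongly continuous exactly when it preserves compact morphisms;
- every compact morphism is a composite of two compact morphisms;
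- in a compactly generated category, a morphism is compact exactly when it factors through a compact object.

Take $C$ and $n$ from (Gen), and put $H(M)=\bigoplus_j\operatorname{Hom}(C[j],M)$. As $f$ is proper, $H(P)$ is a finitely generated $A$-module for every perfect $P$.

Suppose $f_*\Phi$ is strongly continuous. If $u$ is a compact morphism in $\mathcal T$, so is $C^\vee\otimes u$. Therefore $\operatorname{RHom}(C,\Phi u)=f_*\Phi(C^\vee\otimes u)$ factors through a perfect $A$-complex, and $H(\Phi u)$ has finitely generated image. Every compact morphism is a composite of $n$ compact morphisms. So it suffices to prove the following claim.

*If each map in a chain $M_0\to\cdots\to M_n$ in $D(Y)$ has finitely generated image on $H$, then the composite factors through a perfect complex.*

Write cofibres as quotients. We construct compatible maps $P_i\to M_i$, with $P_i$ perfect and $P_0=0$, such that $M_{i-1}/P_{i-1}\to M_i/P_i$ vanishes on $H$.

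Suppose $P_{i-1}$ is given. The cokernel of $H(M_{i-1})\to H(M_{i-1}/P_{i-1})$ is finitely generated. Hence $M_{i-1}/P_{i-1}\to M_i/P_{i-1}$ has finitely generated image on $H$. Choose a finite sum $Q$ of shifts of $C$ and a map $Q\to M_i/P_{i-1}$ whose image on $H$ contains that image. Let $P_i$ be the pullback of $Q$ to $M_i$. It is an extension of $Q$ by $P_{i-1}$, so it is perfect. Since $M_i/P_i=(M_i/P_{i-1})/Q$, it has the required property.

By (Gen), the composite $M_0\to M_n/P_n$ is zero. So $M_0\to M_n$ factors through $P_n$. ∎

For a closed subscheme $i\colon Z\to Y$, put $e=U(\mathrm{Perf}_ZY)$. We regard $e$ as a motive over $Y$ or, by restriction, over the base ring.

**Lemma 4.2.** *Composition with $f_*$ gives an equivalence $KK_Y(e,\mathbf 1)\simeq KK_A(e,\mathbf 1)$.*

*Proof.* The pairing $f_*(-\otimes-)$ makes $D(Y)$ self-dual over $D(A)$. So composition with $f_*$ identifies colimit-preserving $D(Y)$-linear functors $\mathcal T\to D(Y)$ with colimit-preserving $A$-linear functors $\mathcal T\to D(A)$. By Lemma 4.1, it identifies the strongly continuous ones.

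Apply this to $\mathcal T=\mathcal B\otimes_AD_Z(Y)$, with $\mathcal B$ an arbitrary dualizable $D(A)$-module. The Yoneda lemma gives an equivalence
$$\mathrm{Hom}^{\rm dual}_Y(D_Z(Y),D(Y))\simeq\mathrm{Hom}^{\rm dual}_A(D_Z(Y),D(A)),$$
under which the two evaluation functors correspond via $f_*$.

The category $D_Z(Y)$ has a compact generator. Its sheaf of endomorphisms is perfect on $Y$, and its global endomorphisms are perfect over $A$. So (E1) applies to both sides and gives the lemma. ∎

**Lemma 4.3.** *Let $Y$ be a separated noetherian $\mathbb Z[1/p]$-scheme of finite dimension. Then base change along $i$,*
$$KK_Y(e,\mathbf 1)\to KK_Z(\mathbf 1,\mathbf 1)=K(Z),$$
*is an equivalence mod $p$.*

*Proof.* For $V\subset Y$ open, the corresponding map for $V$ is $KK_Y(e,U(V))\to K(Z\cap V)$. Both sides satisfy Mayer–Vietoris in $V$, so we may assume that $Y=\operatorname{Spec}A$ and $Z=V(J)$. By (E1) and (E2), the map is then $\lim_nK(A/J^n)\to K(A/J)$. Now apply (K1). ∎

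**Proposition 4.4.** *Let $f\colon Y\to\operatorname{Spec}R$ be proper with $Y$ regular, and let $Z\subset Y$ be closed.*

1. *There are equivalences $K^{\rm lc}(Y)\simeq K(Y\otimes\omega)$ and*
$$K^{\rm lc}(Y\setminus Z)/p\simeq\operatorname{fib}\big(K(Y\otimes\omega)\to K(Z\otimes\omega)\big)/p.$$
2. *The motive $U(\mathrm{Perf}_ZY)$ is good if and only if $\Theta(Z)=0$.*

*Proof.* Consider the maps
$$K^{\rm lc}(e)\xleftarrow{\ a\ }KK_Y(e,f^*\omega)\xrightarrow{\ b\ }K(Z\otimes\omega),$$
where $a$ is composition with $f_*$ and $b$ is base change to $Z$. Both are defined with any motive over $R$ in place of $\omega$, and are natural in that motive.

For the motive $\mathbf 1$ they are the maps of Lemmas 4.2 and 4.3. For $U(F_v)$ they are, by adjunction, the same maps for $Y_v\to\operatorname{Spec}F_v$. Here $Y_v$ is regular because the generic fibre of $Y$ is smooth over $F$. Hence $a$ is an equivalence and $b$ is an equivalence mod $p$.

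For $Z=Y$ the map $b$ is the identity. Part 1 now follows from the cofibre sequence $e\to U(Y)\to U(Y\setminus Z)$.

For part 2, dévissage gives $i_*\colon G(Z)\simeq K(e)$. We show that $\delta_e\circ a\simeq\theta_Z\circ b$ under this identification.

Let $\varepsilon\colon e\to\mathbf 1$ be the inclusion in $\mathrm{Mot}(Y)$. The map $\varepsilon\otimes1\colon e\otimes U(Z)\to U(Z)$ is an equivalence. The maps $\varepsilon\otimes1$ and $1\otimes\varepsilon$ from $e\otimes e$ to $e$ agree, since both come from the tensor product of complexes. So for $\varphi\colon e\to f^*\omega$ and $\psi\colon U(Z)\to e$ there are homotopies
$$\varphi\circ\psi\circ(\varepsilon\otimes1)\ \simeq\ \varphi\otimes\varepsilon\psi\ \simeq\ (1\otimes\varepsilon\psi)\circ(\varphi\otimes1)$$
of maps $e\otimes U(Z)\to f^*\omega$. They are homotopies of bilinear maps on the mapping spectra in which $\varphi$ and $\psi$ lie.

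Restrict $\psi$ along the map $G(Z)\to KK_Y(U(Z),e)$ given by $E\mapsto i_*(E\otimes-)$. Evaluate at $1\in K(Z)$ and push forward to $K(\omega)$. The left side becomes $a(\varphi)(i_*E)$, and the right side becomes $(fi)_*(E\otimes b(\varphi))$. Applying the trace gives the required homotopy.

Hence $\operatorname{fib}(\delta_e)/p\simeq\operatorname{fib}(\theta_Z)/p$, which proves part 2. ∎

## 5. Dimension at most one

**Lemma 5.1.** *If an $R$-algebra $\kappa$ is a finite field, then $\Theta(\operatorname{Spec}\kappa)=0$.*

*Proof.* We have $\kappa\otimes_B\mathcal O_v=0$ for $v\in T$. So (2) gives
$$K(\kappa\otimes_R\omega_R)\simeq K(\kappa\otimes_B\omega_B)=K(\kappa\otimes_k\omega_k)=\Sigma K(\kappa),$$
compatibly with the traces and the $K(\kappa)$-action. The assertion is therefore independent of $R$. The pairing is multiplication followed by a homomorphism
$$t_\kappa\colon\pi_{-1}(LK(\kappa);\mathbb Q_p/\mathbb Z_p)=H^1(\kappa,\mathbb Q_p/\mathbb Z_p)=\mathbb Q_p/\mathbb Z_p\longrightarrow\mathbb Q_p/\mathbb Z_p.$$

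The descent spectral sequence of $\kappa$ has one term in each total degree. It identifies the multiplication with the cup products
$$H^s(\kappa,\mathbb Z_p(j))\times H^{1-s}(\kappa,\mathbb Q_p/\mathbb Z_p(-j))\to H^1(\kappa,\mathbb Q_p/\mathbb Z_p).$$
These are perfect, by duality for the group $\widehat{\mathbb Z}$. It remains to show that $t_\kappa$ is bijective, or equivalently that it is nonzero on $p$-torsion.

For an extension $\kappa'/\kappa$ of degree $m$, we have $t_{\kappa'}=t_\kappa\circ\text{transfer}$. On the groups $\mathbb Q_p/\mathbb Z_p$ above, restriction is multiplication by $m$, and so is restriction followed by transfer. Since multiplication by $m$ is surjective, the transfer is the identity. It is thus enough to treat one field in each characteristic $\ell\ne p$.

Take $F=\mathbb Q(\sqrt{-1})$, $B=\mathcal O_F[1/p]$, and a prime $w\mid\ell$ with residue field $\kappa$. Put $V=\operatorname{Spec}B\setminus\{w\}$. By localization and dévissage, $K(\kappa\otimes\omega_B)$ is the fibre of $K(\omega_B)\to K(V\otimes\omega_B)$. By the octahedral axiom, this fibre is also $\operatorname{cofib}(K(B)\to K(V))$. Hence the map
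$$K(V)\to\bigoplus_{v\mid p}K(F_v)\to K(\omega_B)$$
factors through $K(\kappa\otimes\omega_B)$.

By the Albert–Brauer–Hasse–Noether theorem and Kummer theory, there is a class in $H^2(V,\mu_p)$ with invariant $1/p$ at one place above $p$, invariant $-1/p$ at $w$, and invariant $0$ elsewhere. Since $\operatorname{cd}_pV\le2$, it defines an element of $\pi_0(LK(V);\mathbb Q_p/\mathbb Z_p)$ killed by $p$. By (PT), $t_\kappa$ takes the value $1/p\neq0$ on the image of this element. ∎

**Lemma 5.2.** *The unit of $\mathrm{Mot}(R)$ is good.*

*Proof.* First work over $B=\mathcal O_F[1/p]$. There $U(B)$ is good by (PT), and $U(\mathrm{Perf}_TB)$ is good by Lemma 5.1 and Proposition 4.4. So $U(R)$ is good as a motive over $B$.

By the definition of $\operatorname{tr}_R$, the map $\delta_{\mathbf 1}$ over $R$ is the composite
$$K(\omega_R)\simeq KK_B(U(R),\omega_R)\xrightarrow{\ c\ }KK_B(U(R),\omega_B)\xrightarrow{\ \delta\ }IK(R).$$
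The first equivalence is adjunction, using $R\otimes_BR=R$. We have just seen that the last map is a $K(1)$-equivalence.

By (2), the fibre of the middle map is the sum over $v\in T$ of
$$KK_{\mathcal O_v}(U(F_v),\mathbf 1)=\operatorname{fib}\big(K(\mathcal O_v)\to KK_{\mathcal O_v}(U(\mathrm{Perf}_v\mathcal O_v),\mathbf 1)\big).$$
By Lemma 4.3, this agrees mod $p$ with the fibre of $K(\mathcal O_v)\to K(\kappa(v))$. That fibre vanishes mod $p$ by Gabber rigidity [Ga]. ∎

**Corollary 5.3.** *If $V$ is étale and of finite type over $R$, then $U(V)$ is good.*

*Proof.* By Mayer–Vietoris we may take $V$ affine and connected. Then $V$ is open in $Y=\operatorname{Spec}R'$, where $R'$ is the integral closure of $R$ in a finite extension of $F$.

Lemma 5.2 for $R'$, together with (3), gives $\Theta(Y)=0$. Lemma 5.1 gives $\Theta(Y\setminus V)=0$. By Proposition 4.4, both $U(Y)$ and $U(\mathrm{Perf}_{Y\setminus V}Y)$ are good. Hence $U(V)$ is good. ∎

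## 6. Smooth schemes

**Proposition 6.1.** *If $X$ is smooth and of finite type over $R$, then $U(X)$ is good.*

*Proof.* Consider the presheaf $X\mapsto\mathcal G(U(X))$ on such schemes. It has three properties.

*It is a $p$-complete étale hypersheaf.* The functor $\mathcal G\circ U$ is a localizing invariant with $K(1)$-local values. So (K2) applies on the small étale site of each $X$.

*It is $\mathbb A^1$-invariant.* As $p$ is invertible in $R$, the group $1+tR[[t]]$ is $p$-divisible. By (E4), the counit of $N$ is therefore $pw$ for some $w\colon N\to\mathbf 1$. Writing $\Delta$ for the comultiplication, we get $\mathrm{id}_N=p\cdot(w\otimes1)\Delta$. Hence $N/p=0$, and $\mathcal G(U(X)\otimes N)=0$.

*It is equivalent to its own $\mathbb P^1$-loops.* The projective bundle formula gives $\operatorname{fib}(U(\mathbb P^1_R)\to\mathbf 1)\simeq\mathbf 1$. Tensor this with $U(X)$ and apply $\mathcal G$.

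Placing the presheaf in every level of a $\mathbb P^1$-spectrum therefore defines a $p$-complete object $\mathbf G$ of $SH_{\text{ét}}(R)$. The right adjoint of the functor in (Rig) sends $\mathbf G$ to the restriction of the presheaf to étale $R$-schemes. This restriction is zero by Corollary 5.3. The right adjoint is an equivalence on $p$-complete objects, so $\mathbf G=0$. ∎

## 7. Proofs of the theorems

We use the usual transfer argument.

**Lemma 7.1.** *Let $g\colon X'\to X$ be an alteration of integral $R$-schemes of finite type, of degree $m$ prime to $p$. Assume that $X$ is regular or that $g$ is finite flat. Then $U(X)/p$ is a retract of $U(X')/p$.*

*Proof.* In both cases $g_*$ preserves perfect complexes. The composite $g_*g^*$ is multiplication by $[Rg_*\mathcal O]=m+\nu\in K_0(X)$. The class $\nu$ has rank zero, so it is nilpotent. Since $p^2$ kills $U(X)/p$, the element $m+\nu$ acts invertibly on it. ∎

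### Step 1: $\Theta(Z)=0$ for every proper $Z$

Suppose first that $Z$ is closed in $\mathbb P^n_R$. Both $\mathbb P^n_R$ and $\mathbb P^n_R\setminus Z$ are smooth over $R$. So $U(\mathrm{Perf}_Z\mathbb P^n_R)$ is good by Proposition 6.1, and $\Theta(Z)=0$ by Proposition 4.4.

In general, Chow's lemma gives a map $Z'\to Z$, with $Z'$ projective over $R$, that is an isomorphism outside a nowhere dense closed subset $W$. The preimage $W'$ of $W$ is also projective, so $\Theta(Z')=\Theta(W')=0$. The abstract blow-up square gives $\Theta(Z)\simeq\Theta(W)$. We conclude by noetherian induction.

Thus $LK(Z\otimes\omega)\simeq IG(Z)$. The cofibre sequence $G(\partial)\to G(\bar X)\to G(X)$ then gives $LK_c(X)\simeq IG(X)$ for every $X$ of finite type.

### Step 2: $U(X)$ is good for regular $X$

We may assume that $X$ is integral. Choose an integral compactification $\bar X$ by Nagata's theorem, and an alteration $Y\to\bar X$ as in (Alt). The preimage of $X$ has the form $Y\setminus Z$ with $Z$ closed.

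By Step 1 and Proposition 4.4, $U(Y)$ and $U(\mathrm{Perf}_ZY)$ are good. Hence so is $U(Y\setminus Z)$. By Lemma 7.1, $U(X)$ is good.

The same lemma and Proposition 4.4(1) also show that
$$K^{\rm lc}(X)/p\ \text{ is a retract of }\ \operatorname{fib}\big(K(Y\otimes\omega)\to K(Z\otimes\omega)\big)/p,\tag{4}$$
where $\dim Y=\dim X$.

### Step 3: $U(X)$ is good for proper $X$

By (E3), applied over $R$ and over each $F_v$, there is a natural equivalence
$$K^{\rm lc}(X)\simeq\operatorname{cofib}\Big(G(X)\to\bigoplus_{v\in S}G(X_v)\Big).\tag{5}$$
Together with (K1), this shows that on proper schemes $\mathcal G\circ U$ is invariant under nilpotent thickenings and takes abstract blow-up squares to pullbacks.

We induct on $\dim X$. These two properties let us assume that $X$ is integral. Choose $Y\to X$ as in (Alt). By flattening [RG], there is a modification $X'\to X$ such that the strict transform $Y'\to X'$ is finite flat.

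The centres of the modifications $X'\to X$ and $Y'\to Y$, and their preimages, have dimension less than $\dim X$. By induction and Step 2,
$$\mathcal G(U(X))\simeq\mathcal G(U(X')),\qquad\mathcal G(U(Y'))\simeq\mathcal G(U(Y))=0.$$
Lemma 7.1 for $Y'\to X'$ now gives $\mathcal G(U(X))=0$.

### Step 4: the pairings are perfect

For the pairings in Theorem B and the first pairing in Theorem A, we have proved one equivalence $LM\simeq IM'$. We now prove the other.

Use (4), (5), and stratification by regular schemes for $G$-theory. They show that $M/p$ and $M'/p$ lie in the thick subcategory generated by the spectra $K(W)/p$ and $K(W_v)/p$, with $W$ of finite type over $R$.

The homotopy groups of $K(W)/p$ are countable, and hence so are those of its $v_1$-telescope $LK(W)/p$. The homotopy groups of $LK(W_v)/p$ are finite by the descent spectral sequence. Indeed, $W_v$ has finite cohomological dimension, and its étale cohomology groups with finite coefficients are finite.

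So $\pi_n(LM'/p)$ and its Pontryagin dual $\pi_{-n}(LM/p)$ are both countable. An infinite compact group is uncountable, so both groups are finite. Finite abelian groups are reflexive. Hence $LM'\to IM$ is an equivalence mod $p$, and therefore an equivalence. This proves **Theorem B** and the first assertion of Theorem A.

The motives for which (1) is perfect form a thick subcategory. For regular $X$, it contains $U(\mathrm{Perf}_ZX)=\operatorname{fib}(U(X)\to U(X\setminus Z))$. Semiorthogonal components give direct summands of motives. Finally, $\mathrm{Perf}(X,\mathcal A)$ is a semiorthogonal component of the perfect complexes on a Severi–Brauer scheme over $X$ [Be], and that scheme is regular. This completes the proof of **Theorem A**. ∎

### Step 5: proof of Theorem C

First let $X$ be regular of finite type and of dimension $\le d$. If $W$ is of finite type over $R$ and of dimension $\le d$, the residue fields of $W$ and $W_v$ have virtual $p$-cohomological dimension $\le d+1$. By (K3), the fibre of
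$$K(W\otimes\omega)/p\to LK(W\otimes\omega)/p$$
has homotopy only in degrees $\le d+1$.

By (4), the same holds for $K^{\rm lc}(X)/p\to LK^{\rm lc}(X)/p$. Theorem A identifies the target with $IK(X)/p$. Therefore
$$\pi_n\big(\operatorname{fib}(\delta_X)/p\big)=0\qquad\text{for }n\ge d+2.\tag{6}$$

Now let $X=\lim X_i$ be as in the theorem. Then $\mathrm{Perf}(X)=\operatorname{colim}\mathrm{Perf}(X_i)$. Both $K^{\rm lc}$ and $IK$ take colimits of motives to limits, so $\delta_X=\lim\delta_{X_i}$. An upper bound on homotopy groups is preserved by limits, so (6) holds for $X$.

It follows that the $p$-completion of $\operatorname{fib}(\delta_X)$ has homotopy only in degrees $\le d+1$. This gives the bijection for $n\ge d+3$. Spectra that are bounded above are $K(1)$-acyclic, so $L\delta_X$ is an equivalence. ∎

**Remark (choice of trace).** Theorem A for $\operatorname{Spec}R$ gives $LK(R)\simeq IK(\omega)$. So every map $K(\omega)\to\mathbb I$ has the form $\operatorname{tr}(u\cdot-)$ with $u\in\pi_0LK(R)$. It gives a perfect pairing for $\operatorname{Spec}R$ exactly when $u$ is a unit. The theorems therefore hold for any such trace, including that of [Br2]. In particular, Theorem B for smooth $Z$ and odd $p$ is Braunling's duality.
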